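\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\res}{\operatorname{res}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bS}{{\bf S}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\begin{center}
{\large\bf THE THREE LOCAL VELOCITIES THAT ENDOW A MOVING SPACE CURVE WITH AN INFINITE SET OF NONDEGENERATE GEOMETRIC CONSTRAINTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\it
Balakrishnan and Murugesh associated three moving space curves with the nonlinear Schr\"odinger equation (NLS). Each has infinitely many geometric constraints, but the two new curves have nonlocal velocities. We find all non-stretching motions whose speed is a nonconstant function of the curvature $K$ and the torsion $\tau$, and which have constraints of arbitrarily high order that are nondegenerate in the torsion. Up to a constant factor, their velocities are $K\bb/\sqrt{a_0+a_1K^2}$, $K^{-1/3}\bb$ and $(\tau/K)\bb$. Explicit transformations take them to the NLS, the Boussinesq equation and the Drinfeld-Sokolov-Wilson system, respectively. If the speed depends on the curvature alone, no nondegeneracy is needed: every other such motion has only finitely many independent constraints. For $a_0,a_1>0$, the curves of the first family are constructed from the Landau-Lifshitz equation, and their soliton is found in closed form.}

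\section{Introduction}

Soliton equations often describe the kinematics of space curves, the best known example being a thin vortex filament in a fluid. Let ${\bf r}(s,u)$ be a curve with arclength $s$ at time $u$. Its Frenet triad, curvature $K>0$ and torsion $\tau$ satisfy
\begin{equation}
\bt_s=K\bn;\qquad \bn_s=-K\bt+\tau\bb;\qquad \bb_s=-\tau\bn .
\end{equation}
Hasimoto \cite{hasi} showed that if the curve moves with the Da Rios velocity ${\bf v}={\bf r}_u=K\bb$, then $q=K\exp[i\int\tau\,ds]$, with a suitable time dependent phase, solves the NLS
\begin{equation}\label{nls}
iq_u+q_{ss}+\tfrac12|q|^2q=0 .
\end{equation}
The conserved quantities of (\ref{nls}) then become geometric constraints on the curve \cite{lang}. Extending a procedure of Lamb \cite{lamb}, Balakrishnan and Murugesh \cite{bala,muru} obtained two further curves from the NLS by setting $q=\tau\exp[i\int K\,ds]$ and $q=K+i\tau$. These also have infinite sets of constraints. However, their velocities are integrals along the curve. This raises the question of which curves have such a set of constraints {\it together with} a velocity that is local in $K$ and $\tau$.

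Let ${\bf v}=A\bt+B\bn+C\bb$, where $A,B,C$ are functions of $K$ and $\tau$. The motion is non-stretching if $A_s=KB$ on every curve. This forces $B=0$ and $A$ constant, and a constant $A$ only slides the curve along itself. Thus the general velocity of this kind is
\begin{equation}\label{law}
{\bf v}=f(K,\tau)\,\bb .
\end{equation}
Then $\bt_u=-f\tau\bn+f_s\bb$, and the compatibility conditions for the triad give the following generalization of the Da Rios-Betchov equations:
\begin{equation}\label{db}
K_u=-2\tau f_s-f\tau_s;\qquad
\tau_u=\Big[\frac{f_{ss}-f\tau^2}{K}\Big]_s+Kf_s .
\end{equation}

By a {\it local function} we mean an analytic function of $K$, $\tau$ and finitely many of their $s$-derivatives $K^{(j)},\tau^{(j)}$. It need only be defined near a fixed set of values of these variables. A {\it constraint} is a functional $\int\cI\,ds$ with a local density $\cI$ whose time derivative under (\ref{db}) is the $s$-derivative of a local function. Densities that differ by a total derivative are identified. We call the constraint {\it nondegenerate of order $m$} if its density can be chosen so that
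\begin{equation}\label{nondeg}
\cI=\cI(K,\dots,K^{(m+1)},\tau,\dots,\tau^{(m)}),\qquad
\frac{\partial^2\cI}{(\partial\tau^{(m)})^2}\not\equiv0 .
\end{equation}
Note that $K^{(m+1)}$ and $\tau^{(m)}$ contain the same number of derivatives of ${\bf r}$.

For each $n\ge1$, the NLS has a conserved density \cite{fadd}
\begin{equation}\label{nlsdens}
|q^{(n)}|^2+(\mbox{a polynomial in derivatives of $q,q^*$ of order less than $n$}).
\end{equation}
This density and its flux are unchanged by a constant shift in the phase of $q$. Hence each of the three curves of \cite{bala} has nondegenerate constraints of arbitrarily high order. Our result determines all the velocities (\ref{law}) of nonconstant speed with this property.

\medskip
\noindent{\bf Theorem.} {\it Let $f$ be real analytic and nonconstant on a connected open subset of the half plane $K>0$. The following are equivalent for the motion (\ref{law}).

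\noindent (i) It has two nondegenerate constraints of different orders, both at least $3$.

\noindent (ii) It has nondegenerate constraints of arbitrarily high order.

\noindent (iii) For real constants $a_0\ne0$, $a_1$ and $c\neq0$, its velocity is one of
\begin{equation}\label{list}
{\bf (A)}\ \ {\bf v}=\frac{\pm K}{\sqrt{a_0+a_1K^2}}\,\bb;\qquad
{\bf (B)}\ \ {\bf v}=cK^{-1/3}\,\bb;\qquad
{\bf (C)}\ \ {\bf v}=c\,\frac{\tau}{K}\,\bb .
\end{equation}
If $f$ depends on $K$ alone, these are also equivalent to:

\noindent (iv) It has infinitely many linearly independent constraints of any kind.}
\medskip

Family (A) contains the Da Rios velocity as the case $a_1=0$. Every member of it is mapped to the NLS, in complexified form if $a_0$ or $a_1$ is negative. The NLS is therefore associated with a continuum of moving curves with {\it local} velocities. The motions (B) and (C) are mapped to the Boussinesq equation and to the Drinfeld-Sokolov-Wilson (DSW) system \cite{drin,wils}. Except in the Da Rios case, the space variable of the soliton equation is not the arclength of the curve, whereas it is in all three formulations of \cite{bala}.

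Several earlier works are close to ours. Our necessary conditions come from the symmetry approach of Mikhailov, Shabat and Yamilov \cite{msy}. Ivey \cite{ivey} used this approach to classify flows of plane curves, and discussed some related flows in space. Schief and Rogers \cite{schi} found integrable binormal motions of curves that have constant curvature or constant torsion; see also \cite{coic}. Garay and P\'ampano \cite{gara} studied special solutions of binormal motions with prescribed speed. The Boussinesq equation is known to govern curves in centroaffine and pseudoconformal geometry \cite{cim,cali}. Our treatment of (A) uses the bicycle construction, which is known to give the B\"acklund transformation of the Da Rios motion \cite{taba,bor}. To our knowledge, the classification is new, as is the integrability of (B), (C), and (A) with $a_1\ne0$, as laws of motion for arbitrary Euclidean curves.

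In Sections 2 and 3 we derive (iii) from (i), and from (iv). In Section 4 we derive (ii) from (iii). The remaining implications are immediate. Section 5 constructs the curves (A) and their soliton.

\section{Conditions imposed by two geometric constraints}

Let $D$ and $D_u$ be the total derivatives in $s$ and $u$. The sign $\simeq$ denotes equality up to a total $s$-derivative. We allow complex local functions. We may divide by a nonzero function, or take its roots, after shrinking the domain.

Suppose that $\rho\ne0$ is a conserved density, $D_u\rho=D\sigma$. Then $dx=\rho\,ds+\sigma\,du$ defines a new coordinate along the curve. We write
\begin{equation}\label{recip}
\partial=\partial_x=\rho^{-1}D;\qquad \dot Y=D_uY-\sigma Y_x ,
\end{equation}
so that the dot is the time derivative at fixed $x$. It commutes with $\partial$, and
\begin{equation}\label{transfer}
D_u(\rho Y)=\rho\dot Y+D(\sigma Y).
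\end{equation}
Thus $\rho Y$ is a conserved density whenever $\dot Y$ is the $x$-derivative of a local function.

Next, consider an evolution system $w_u=F$ with two components. Assume that $F$ is polynomial in the derivatives of $w$, with at most $n$ differentiations in each monomial. Let $M$ be the linearization of $F$. The variational derivative $G$ of a conserved density satisfies $D_uG+M^\dagger G=0$, where $\dagger$ is the formal transpose. Linearizing this identity gives
\begin{equation}\label{hess}
D_u\cH+\cH M+M^\dagger\cH=O(n).
\end{equation}
Here the {\it Hessian} $\cH=\cH^\dagger$ is the linearization of $G$, and $O(n)$ denotes an operator of order at most $n$. The bound holds because the right side is the operator of the bilinear form $-\int G\cdot F''(\cdot,\cdot)\,ds$, which contains at most $n$ derivatives of its arguments.

We shall reduce (\ref{hess}) to an equation for scalar formal pseudodifferential operators. Recall that the residue, $\res$, is the coefficient of $D^{-1}$, and that the residue of a commutator is a total derivative \cite{adle}. The same holds with $\partial$ in place of $D$. The next lemma gives the canonical conservation laws of \cite{msy} in the form we need.

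\medskip
\noindent{\bf Lemma.} {\it Let $n=2$ or $3$, let $\rho\neq0$ be a local function, and let
\begin{equation}\label{normal}
L=\partial^n+\beta\partial+O(0),\qquad \partial=\rho^{-1}D .
\end{equation}
Suppose that for some scalar operator $\tilde L$ the equation
\begin{equation}\label{scal}
D_uZ+ZL+\tilde LZ=O(n)
\end{equation}
has solutions $Z_1,Z_2$ of orders $N_2>N_1\ge n+3$. Then $D_u\rho=D\sigma$ for a local function $\sigma$, and $\rho(\beta-\sigma)$ is also a conserved density.}

\medskip
\noindent{\it Proof.} Put $d=N_2-N_1$ and $\delta X=D_uX-[L,X]$. From (\ref{scal}), $\delta(Z_1^{-1}Z_2)=O(n-N_1+d)$. Let $\Lambda$ be a $d$th root of $Z_1^{-1}Z_2$, so that $\Lambda$ has order one. Since $\delta$ is a derivation, the order of $\delta(\Lambda^d)$ exceeds that of $\delta\Lambda$ by $d-1$. Therefore
\begin{equation}\label{fs}
D_u\Lambda-[L,\Lambda]=O(-2).
\end{equation}
The terms of order $n$ show that the coefficient of $\partial$ in $\Lambda$ is constant. We normalize so that $\Lambda=\partial+l_0+l_1\partial^{-1}+\cdots$. Now $\Lambda^{-1}=\rho D^{-1}+\cdots$ and $\delta(\Lambda^{-1})=O(-4)$. Taking residues gives $D_u\rho=D\sigma$.

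Put $Y=\beta-\sigma$ and $L_1=L-\sigma\partial=\partial^n+Y\partial+Y_0+\cdots$. In the coordinate $x$, Eq.~(\ref{fs}) reads $\dot\Lambda=[L_1,\Lambda]+O(-2)$. For $n=2$, the terms of orders one and zero give
\[
2l_{0x}=Y_x;\qquad \dot l_0=(l_{0x}+2l_1+\tfrac14Y^2-Y_0)_x .
\]
For $n=3$, the terms of orders two, one and minus one give
\[
l_{0x}=0;\qquad 3l_{1x}=Y_x;\qquad \dot l_1=\res[L_1,\Lambda].
\]
In both cases $\dot Y$ is an $x$-derivative, and (\ref{transfer}) completes the proof. $\Box$
\medskip

For any nonzero local function $g$, Eq.~(\ref{scal}) is preserved by
\begin{equation}\label{gauge}
Z\to Zg;\qquad L\to g^{-1}Lg-g^{-1}D_ug .
\end{equation}
We use this freedom to bring $L$ to the form (\ref{normal}).

Finally, the {\it degree} of a monomial in the derivatives will mean the total number of differentiations in it. The variational derivative preserves degree. So if a polynomial in the derivatives is a total derivative, then so is its part of each degree. We also note that $g(K)K_s^3\simeq0$ only if $g=0$.

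\section{Determination of the three velocities}

In this section a prime denotes $d/dK$. We treat the cases $f_\tau\equiv0$ and $f_\tau\not\equiv0$ separately. Since $f$ is analytic, it suffices to find its form on some open set.

\medskip
\noindent{\bf Case I: $f=f(K)$, with $f'\ne0$.}

Write $\tau=\Theta_s$. Then (\ref{db}) becomes
\[
K_u=-2f_s\Theta_s-f\Theta_{ss};\qquad
\Theta_u=\frac{f_{ss}-f\Theta_s^2}{K}+\int Kf'\,dK .
\]
Thus (\ref{hess}) holds with $n=2$ and
\begin{equation}\label{M2}
M=\begin{pmatrix}0&-f\\ f'/K&0\end{pmatrix}D^2+
\begin{pmatrix}-2\tau f'&-2f'K_s\\ 2f''K_s/K&-2\tau f/K\end{pmatrix}D+O(0).
\end{equation}
The leading matrix has eigenvectors $(f,\mp\rho^{-2})^T$ and distinct eigenvalues $\pm\rho^{-2}$, where $\rho(K)$ is defined by
\begin{equation}\label{rho2}
\rho^4ff'=-K .
\end{equation}
Let $P_0$ be the matrix of these eigenvectors. By formal diagonalization \cite{msy}, there is an operator $P=P_0+P_1D^{-1}+\cdots$ such that
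\[
MP-D_uP=P\,{\rm diag}(L_+,L_-).
\]
The coefficient of $D$ in $L_+$ is the same as in the first diagonal entry of $P_0^{-1}MP_0$. From (\ref{M2}), it is $-\tau(f'+f/K)$ plus a term $g_1(K)K_s$. A transformation (\ref{gauge}) with $g=g(K)$ therefore brings $L_+$ to the form (\ref{normal}), with
\begin{equation}\label{beta2}
\beta=-\rho\tau(f'+f/K).
\end{equation}

The operator $P^\dagger\cH P$ satisfies (\ref{hess}) with ${\rm diag}(L_+,L_-)$ in place of $M$. A diagonal entry of order $j\geq1$ would leave an uncancelled term of order $j+2$. So if $\cH$ has order $N\ge2$, the two off-diagonal entries, which are transposes of each other, have order $N$. The lower one, $Z$, satisfies
\begin{equation}\label{Z2}
D_uZ+ZL_++L_-^\dagger Z=O(2).
\end{equation}
A constraint (\ref{nondeg}) has $N=2m+2$. Hence the Lemma applies under (i). At the end of this case we show that it also applies under (iv).

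We need to know when the simplest densities are conserved. For a function $g(K)$, we have $D_ug=-g'(2\tau f_s+f\tau_s)\simeq(g''f-g'f')\tau K_s$. Thus
\begin{equation}\label{c0}
g(K)\ \mbox{is conserved}\iff g'=\gamma f\ \mbox{ for a constant }\gamma ,
\end{equation}
and the flux is then $-\gamma f^2\tau$. For a density $\tau H(K)$, the parts of $D_u(\tau H)$ of degrees three and one are
\begin{align*}
HD(f_{ss}/K)&\simeq\tfrac12\Big(\frac{H'}{Kf'}\Big)'f'^2K_s^3,\\
\tau H'K_u-HD(f\tau^2/K)+HKf_s&\simeq
\Big[\tfrac12H''f-\tfrac32H'f'+\frac{H'f}{K}\Big]\tau^2K_s .
\end{align*}
Conservation of $\tau H$ therefore requires, for constants $c_1$ and $c_2$,
\begin{equation}\label{c1}
H'=c_1Kf';\qquad H'=c_2f^3/K^2 .
\end{equation}

By the Lemma, $\rho$ is conserved. So $\rho'=\gamma f$, and we may take $\sigma=-\gamma f^2\tau$. By (\ref{beta2}), the second density of the Lemma is $-\tau H$, where
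\[
H=y_1+y_2-y_3;\qquad y_1=\rho^2f/K,\quad y_2=\rho^2f',\quad y_3=\gamma\rho f^2 .
\]
If $H'\ne0$, then (\ref{c1}) shows that $f'/f^3$ is a nonzero multiple of $K^{-3}$. Hence $f^{-2}=a_0K^{-2}+a_1$ with $a_0\neq0$. This is (A).

Suppose instead that $H$ is constant. Equation (\ref{rho2}) and differentiation give
\begin{equation}\label{ys}
y_1y_2=-1;\qquad Ky_1'=2y_3+y_2-y_1;\qquad Ky_3'=y_3(y_3+2y_2)/y_1 .
\end{equation}
We compute $H'$ from these, and substitute $y_2=-1/y_1$ and $y_3=y_1-1/y_1-H$. The result is
\[
0=Ky_1^3H'=(2-H^2)y_1^2-6Hy_1-6 .
\]
So $y_1$ is constant, and hence so are $y_2$ and $y_3$. By (\ref{ys}), there are two possibilities. Either $y_3=0$ and $y_1=y_2$, or $y_3=-2y_2$ and $y_1=-3y_2$. Since $Kf'/f=y_2/y_1$, the first gives $f=cK$, which belongs to (A). The second gives $f=cK^{-1/3}$, which is (B).

It remains to treat (iv). We show that the constraints whose Hessians have bounded order form a space of finite dimension. Then (iv) supplies solutions of (\ref{Z2}) of arbitrarily high order, and the above argument applies.

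For $N\ge2$, the terms of order $N+1$ in (\ref{Z2}) give $Dz=g_Nz$. Here $z$ is the leading coefficient of $Z$, and $g_N$ depends only on $N$ and $L_\pm$. This fixes $z$ up to a constant factor, so each order $N\ge2$ adds at most one dimension.

If $N\le1$, consider the Hessian in the variables $(K,\tau)$. Its $\tau\tau$ entry vanishes, and its mixed entries have order zero. Its $KK$ entry is symmetric and of order at most one, so it has order zero too. The density is therefore equivalent to $\tau H(K)+g(K)$. The terms of degree three give the first equation in (\ref{c1}), which confines $H$ to a two-dimensional space. When $H=0$, Eq.~(\ref{c0}) does the same for $g$. This proves the claim.

\medskip
\noindent{\bf Case II: $f_\tau\ne0$.}

Here we take $K$ and $f$ as the dependent variables, and write $\tau=T(K,f)$. Then (\ref{db}) becomes
\begin{equation}\label{sys3}
\begin{split}
K_u&=-fT_KK_s-(2T+fT_f)f_s;\\
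f_u&=T_f^{-1}D(f_{ss}/K)+e_1f_s+e_2K_s ,
\end{split}
\end{equation}
where $e_1$ and $e_2$ are functions of $K$ and $f$ whose form will not matter. Equation (\ref{hess}) holds with $n=3$. The entry $M_{22}$ has order three, and the other entries of $M$ have order at most one.

We seek a column $\pi=(\pi_1,1)^T$ and a scalar operator $L$ with $M\pi-D_u\pi=\pi L$. This means
\[
L=M_{22}+M_{21}\pi_1;\qquad
\pi_1M_{22}=M_{12}+M_{11}\pi_1-D_u\pi_1-\pi_1M_{21}\pi_1 .
\]
The second equation determines $\pi_1=O(-2)$ recursively. Thus $L=M_{22}+O(-1)$, and $Z=\pi^\dagger\cH\pi$ satisfies (\ref{scal}) with $\tilde L=L^\dagger$.

Condition (\ref{nondeg}) keeps its form when $\tau$ is replaced by $f$. So $\cH_{22}$ has order exactly $2m$, while $\cH_{12}=O(2m+1)$ and $\cH_{11}=O(2m+2)$. It follows that $Z$ has order $2m$, and (i) provides the two solutions required in the Lemma.

Put $\rho=(K/f_\tau)^{1/3}$, $\partial=\rho^{-1}D$, $\mu=\rho_x/\rho$ and $\kappa=K_x/K$. From (\ref{sys3}),
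\[
L=(\partial+2\mu-\kappa)(\partial+\mu)\partial+\rho e_1\partial+O(0).
\]
The transformation (\ref{gauge}) with $g=K^{1/3}/\rho$ removes the term in $\partial^2$, and gives
\begin{equation}\label{beta3}
\beta=(\kappa-2\mu)_x-(\mu-\tfrac12\kappa)^2-\tfrac1{12}\kappa^2+\rho e_1 .
\end{equation}

We first use the conservation of $\rho$. The part of $D_u\rho$ of degree three is $QD(f_{ss}/K)$, where $Q=\partial\rho/\partial\tau$. Regard $Q$ as a function of $K$ and $f$. The variational derivative of this part with respect to $K$ must vanish:
\[
Q_KD(f_{ss}/K)+(DQ)f_{ss}/K^2=0 .
\]
The coefficient of $f_{sss}$ gives $Q_K=0$, and then $DQ=0$. So $\rho=Q\tau+\rho_0(K)$ with $Q$ constant.

Up to a total derivative, the part of $D_u\rho$ of degree one is now $(QK-2\rho_0'\tau)f_s-\rho_0'f\tau_s$. The corresponding one-form in $K$ and $\tau$ must be closed, that is,
\begin{equation}\label{closed}
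(Q-2\rho_0''\tau)f_\tau+\rho_0'f_K-\rho_0''f=0 .
\end{equation}
Differentiating in $\tau$ and using $f_\tau=K/\rho^3$, we obtain
\begin{equation}\label{diffd}
(\rho_0'-3K\rho_0'')(Q\tau+\rho_0)=3K(Q^2+\rho_0'^2-2Q\rho_0''\tau).
\end{equation}
Suppose that $Q\ne0$. The coefficient of $\tau$ gives $\rho_0'+3K\rho_0''=0$, so $\rho_0=\frac32c_1K^{2/3}+c_2$. The remaining terms then give $2c_1c_2K^{-1/3}=3Q^2K$, which is impossible. Thus $Q=0$ and $\rho=\rho_0(K)$. Equation (\ref{diffd}) now reads $\rho\rho'=3K(\rho\rho')'$, whence
\begin{equation}\label{rho3}
\rho^2=c_3+c_4K^{4/3}.
\end{equation}
Since $D_u\rho$ has degree one, its flux $\sigma$ is a function of $K$ and $f$.

We next use the second density of the Lemma. By (\ref{beta3}), it is equivalent to $-h(K)K_s^2+V(K,f)$ for some function $V$, where
\[
h=\frac1\rho\Big[\Big(\frac{\rho'}{\rho}-\frac1{2K}\Big)^2+\frac1{12K^2}\Big].
\]
Here $h\ne0$, because $\rho$ is real. The terms of degree three in the time derivative give
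\[
(2hK_{ss}+h'K_s^2)K_u+V_fT_f^{-1}D(f_{ss}/K)\simeq0 .
\]
This remains true if we set $f$ equal to a constant. It then reduces to $hfT_{KK}K_s^3\simeq0$. Hence $T$ is affine in $K$, and so is $T_f=\rho^3/K$.

Writing $T_f=c_5K+c_6$ and using (\ref{rho3}), we get $(c_3+c_4K^{4/3})^3=K^2(c_5K+c_6)^2$. Comparison of powers gives $c_3=c_6=0$. Thus $\rho$ is a multiple of $K^{2/3}$, and $T-c_5Kf$ is an affine function of $K$ alone. Solving for $f$,
\[
f=c\tau/K+c_7/K+c_8 .
\]
Finally, (\ref{closed}) has become $2\tau f_\tau+3Kf_K+f=0$. This forces $c_7=c_8=0$, and we obtain (C).

\section{The NLS, Boussinesq and DSW equations: three infinite sets of constraints}

We now show that each velocity in (\ref{list}) has property (ii). Multiplying $f$ by a nonzero constant, even a complex one, does not change the conserved densities. Also, if a real motion has a complex density satisfying (\ref{nondeg}), then its real or its imaginary part is a real density with the same properties.

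\medskip
\noindent{\bf (A)} The case $a_1=0$ is Hasimoto's. Otherwise we may take
\[
f=K/\rho,\qquad \rho=\sqrt{1+\ell^2K^2},\qquad \ell^2=a_1/a_0 .
\]
By (\ref{c0}), $\rho$ is conserved with flux $\sigma=-\ell^2f^2\tau$. Let $x$ be the corresponding coordinate (\ref{recip}).

First let $\ell>0$. Put $\ell K=\tan\theta$, so that $\rho=\sec\theta$ and $\ell f=\sin\theta$. Consider the curve
\begin{equation}\label{front}
{\bf R}={\bf r}+\ell\,\bt .
\end{equation}
It is the front track of a bicycle of length $\ell$ whose rear track is ${\bf r}$ \cite{taba,bor}. Its arclength is $x$, since ${\bf R}_x=\bS=\cos\theta\,\bt+\sin\theta\,\bn$. With ${\bf N}=-\sin\theta\,\bt+\cos\theta\,\bn$, the Frenet equations give $\bS_x=k_1{\bf N}+k_2\bb$ and ${\bf N}_x\cdot\bb=\omega$, where
\[
k_1=f+\ell f_s;\qquad k_2=\ell f\tau/\rho;\qquad \omega=\tau/\rho^2 .
\]
On the other hand,
\[
D_u{\bf R}=(f+\ell f_s)\bb-\ell f\tau\bn=k_1\bb-k_2{\bf N}+\sigma\bS .
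\]
Therefore $\dot{\bf R}=\bS\times\bS_x$, which is the Da Rios motion. By Hasimoto's result, the function
\begin{equation}\label{qA}
q=(k_1+ik_2)\exp\Big[i\int\omega\,dx\Big],
\end{equation}
with a suitable time dependent phase, satisfies $i\dot q+q_{xx}+\frac12|q|^2q=0$.

Substitute (\ref{qA}) in (\ref{nlsdens}), with derivatives taken in $x$. The exponential cancels from the density and from its flux. By (\ref{transfer}), multiplying by $\rho$ gives a conserved density $\cI$ of (\ref{db}). It contains derivatives up to $K^{(n+1)}$ and $\tau^{(n)}$. The latter enters only through $\partial^nk_2$, so
\[
\partial^2\cI/(\partial\tau^{(n)})^2=2\ell^2f^2\rho^{-2n-1}\ne0 .
\]
The density and its flux are rational in $\ell$, $\rho$, and the $K^{(j)},\tau^{(j)}$. The conservation law therefore extends by analytic continuation to complex $\ell\ne0$, with either root $\rho$. This covers all of (A). The first constraints are
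\begin{equation}
\int\rho\,ds;\qquad \int\frac{\tau}{\rho}\,ds;\qquad
\int\Big[\frac{K^2}{\rho}+\frac{\ell^2K_s^2}{\rho^5}+\frac{\ell^2K^2\tau^2}{\rho^3}\Big]ds .
\end{equation}

\medskip
For the other two motions we use the density $\rho=K^{2/3}$ and the variables
\[
k=K^{1/3};\qquad J=\tau/k^2;\qquad p=k_x/k;\qquad \phi=\dot k/k .
\]
The first equation of (\ref{db}) shows that $\rho$ is conserved in both cases. Its flux is $\sigma=-\frac23J$ for $f=1/k$, and $\sigma=-J^2$ for $f=\tau/K=J/k$. By (\ref{recip}) and (\ref{transfer}), Eqs.~(\ref{db}) become
\begin{equation}\label{kJ}
\phi=\tfrac12\sigma_x-p\sigma;\qquad
\dot J=\big[k^{-1}(k^2f_x)_x-kfJ^2-\sigma J\big]_x+k^3f_x .
\end{equation}
Note also that $\dot p=\phi_x$.

\medskip
\noindent{\bf (B)} For $f=1/k$, Eqs.~(\ref{kJ}) read
\begin{equation}\label{mB}
\phi=\tfrac13(2pJ-J_x);\qquad \dot J=-(p_x+p^2+\tfrac13J^2+\tfrac12k^2)_x .
\end{equation}
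Without the term $k^2$, this is the modified Boussinesq system, whose Miura map is known \cite{ford}. Systems of this type with exponential terms occur in the lists of \cite{msy}. The map needed here is
\begin{equation}\label{UW}
\begin{split}
U&=2p_x-p^2+\tfrac13J^2+\tfrac14k^2;\\
W&=J_{xx}-3pJ_x+(2p^2-p_x+\tfrac14k^2)J+\tfrac29J^3 .
\end{split}
\end{equation}
We claim that $U$ and $W$ satisfy the Boussinesq system
\begin{equation}\label{bsq}
\dot U=-\tfrac23W_x;\qquad \dot W=-\tfrac12(U_{xx}+2U^2)_x .
\end{equation}
Indeed, by (\ref{mB}),
\begin{align*}
\dot U&=2\phi_{xx}-2p\phi_x+\tfrac23J\dot J+\tfrac12k^2\phi\\
&=\big[2\phi_x+\tfrac23(pJ_x-p_xJ)-\tfrac43p^2J-\tfrac4{27}J^3-\tfrac16k^2J\big]_x=-\tfrac23W_x .
\end{align*}
Further,
\begin{align*}
\dot W={}&(\partial^2-3p\partial+2p^2-p_x+\tfrac23J^2+\tfrac14k^2)\dot J\\
&-J\phi_{xx}+(4pJ-3J_x)\phi_x+\tfrac12k^2J\phi .
\end{align*}
Write $p_j=\partial^jp$ and $J_j=\partial^jJ$, and use $(k^2)_x=2pk^2$. On inserting (\ref{mB}) and (\ref{UW}), both $\dot W$ and $-\frac12U_{xxx}-2UU_x$ expand to
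\begin{align*}
&-p_4+pp_3-5p_1p_2+8pp_1^2+4p^2p_2-4p^3p_1-\tfrac54k^2(p_2+2pp_1)-\tfrac14k^4p\\
&-\tfrac13\big[JJ_3+3J_1J_2+(8p_1-4p^2+k^2)JJ_1+(4p_2-4pp_1+k^2p)J^2\big]-\tfrac49J^3J_1 .
\end{align*}
This proves (\ref{bsq}). With $E=\partial^3+U\partial+\frac12U_x$, that system has the standard Lax form
\begin{equation}\label{laxB}
\dot\cL=i[\partial^2+\tfrac23U,\ \cL];\qquad \cL=E+\tfrac i3W .
\end{equation}

\medskip
\noindent{\bf (C)} For $f=J/k$, we put
\begin{equation}
U=2p_x-p^2+J^2+k^2;\qquad w=J_x-pJ .
\end{equation}
Equations (\ref{kJ}) read $\phi=-Jw$ and $\dot J=(w_x+pw)_x+k^2w$. Hence
\begin{align*}
\dot U&=2\phi_{xx}-2p\phi_x+2J\dot J+2k^2\phi=-2w(J_x-pJ)_x-4w_x(J_x-pJ),\\
\dot w&=(\partial-p)\partial(\partial+p)w+(\partial-p)(k^2w)+J(Jw)_x .
\end{align*}
Since $(\partial-p)\partial(\partial+p)=\partial^3+(2p_x-p^2)\partial+\frac12(2p_x-p^2)_x$, these are the DSW equations
\begin{equation}\label{dsw}
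\dot U=-6ww_x;\qquad \dot w=w_{xxx}+Uw_x+\tfrac12U_xw .
\end{equation}
With $E=\partial^3+U\partial+\frac12U_x$ as before, they have a Lax form of the constrained CKP type \cite{lori}:
\begin{equation}\label{laxC}
\dot\cL=[E,\cL];\qquad \cL=E-w\partial^{-1}w .
\end{equation}
To check this, note that the part of negative order follows from $\dot w=Ew$ and $E^\dagger=-E$. The differential parts of the two sides are skew operators of order one. Their leading coefficients are $\dot U$ and $-6ww_x$, so they agree.

\medskip
\noindent{\bf The constraints of (B) and (C).} By (\ref{laxB}), (\ref{laxC}) and (\ref{transfer}), each $\int\res\cL^{n/3}\,dx$ is a constraint. We must show that infinitely many of them are nondegenerate.

Assign the weights $1,2,2,3$ to $\partial,U,w,W$. For $n=2d-1$ with $d\ge4$, the residue is a differential polynomial of weight $2d$. Integration by parts reduces it to a quadratic form in the variables of weight $d$, plus a polynomial in variables of lower weight.

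The variables of lower weight contain derivatives up to $K^{(d-1)}$ and $\tau^{(d-2)}$ only. Among those of weight $d$, the variable $\partial^{d-2}U$ contains derivatives up to $K^{(d)}$ and $\tau^{(d-2)}$. The variables $\partial^{d-3}W$ and $\partial^{d-2}w$ contain derivatives up to order $d-1$, and are affine in $\tau^{(d-1)}$ with a nonzero coefficient. So the constraint is nondegenerate of order $d-1$, provided that its part quadratic in $W$, or in $w$, is not a total derivative. To compute that part we may set $U=0$.

For (C), up to a total $x$-derivative, it is
\[
-\tfrac n3\res(\partial^{n-3}w\partial^{-1}w)=-\tfrac n3\,w\,\partial^{n-3}w .
\]
This is not a total derivative, because $n-3$ is even.

For (B), take $n=6j+5$ and write $\cL=\partial^3+y$. The variational derivative of $\res\cL^{n/3}$ with respect to $y$ is $\frac n3\res\cL^{(n-3)/3}$. The part $X$ of $\cL^{(n-3)/3}$ that is linear in $y$ satisfies $[\partial^3,X]=[\partial^{6j+2},y]$. For $y=e^{\eta x}$, its symbol is therefore the expansion at $z=\infty$ of
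\[
e^{\eta x}\,\frac{(z+\eta)^{6j+2}-z^{6j+2}}{(z+\eta)^3-z^3}.
\]
The fraction has poles at $z=\eta/(\epsilon-1)$, where $\epsilon=e^{\pm2\pi i/3}$, with residue $z^{6j}/3$ at each. Since $(\epsilon-1)^6=-27$, its coefficient of $z^{-1}$ is $\frac23(-27)^{-j}\eta^{6j}\ne0$. This completes the proof of the Theorem. $\Box$

\medskip
Both motions conserve $\int K^{2/3}ds$. In terms of the curve variables, their next constraint, $\int U\,dx$, is
\begin{align}
{\bf (B)}&\quad \int\Big[\frac{\tau^2}{3K^{2/3}}+\frac{K^{4/3}}4-\frac{K_s^2}{9K^{8/3}}\Big]ds;\\
{\bf (C)}&\quad \int\Big[\frac{\tau^2}{K^{2/3}}+K^{4/3}-\frac{K_s^2}{9K^{8/3}}\Big]ds .
\end{align}

\section{Construction of the curves (A) and their soliton using the Landau-Lifshitz equation}

The three curves of \cite{bala} are built from a solution of the Landau-Lifshitz equation $\dot\bS=\bS\times\bS_{xx}$, $\bS^2=1$. The same solution yields curves with the local velocity $K\bb/\sqrt{1+\ell^2K^2}$, for every $\ell>0$.

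Let ${\bf R}_x=\bS$ and $\dot{\bf R}=\bS\times\bS_x$. For a unit vector $\bt$, put $\Pi{\bf a}={\bf a}-({\bf a}\cdot\bt)\bt$. Consider the system
\begin{equation}\label{bike}
\ell\,\bt_x=\Pi\bS;\qquad \ell\,\dot\bt=\Pi(\bS\times\bS_x)+\ell^{-1}\bS\times\bt .
\end{equation}
The first of these is the bicycle equation \cite{bor}. The difference of the two mixed derivatives of $\bt$ is
\[
\ell^{-1}\Pi(\dot\bS-\bS\times\bS_{xx})-\ell^{-2}\big[\bS_x+\bS\times(\bS\times\bS_x)\big]\times\bt=0 .
\]
Thus (\ref{bike}) can be solved with any value of $\bt$ prescribed at one point. The curve ${\bf r}={\bf R}-\ell\bt$ then satisfies
\[
{\bf r}_x=(\bS\cdot\bt)\bt;\qquad
\dot{\bf r}=\big(\bt\cdot(\bS\times\bS_x)\big)\bt+\ell^{-1}\bt\times\bS .
\]
Where the angle $\theta$ between $\bS$ and $\bt$ lies in $(0,\pi/2)$, this curve has tangent $\bt$, and $ds=\cos\theta\,dx$ at fixed time. By (\ref{bike}), $\ell K=\tan\theta$ and $\bt\times\bS=\sin\theta\,\bb$. Apart from a reparametrization, its velocity is therefore $\ell^{-1}\sin\theta\,\bb=K\bb/\sqrt{1+\ell^2K^2}$, as required.

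As an example, let ${\bf R}$ be Hasimoto's soliton. It has torsion $\lambda$ and curvature $2\nu\,{\rm sech}(\nu\xi)$, where $\xi=x-2\lambda u$ and $\nu>0$. At each time, choose a parallel normal frame ${\bf E}_1,{\bf E}_2$ such that
\[
\bS_x={\rm Re}\,q\ {\bf E}_1+{\rm Im}\,q\ {\bf E}_2;\qquad q=2\nu\,{\rm sech}(\nu\xi)\,e^{i\lambda x}.
\]
In the stereographic coordinate $\zeta=-\bt\cdot({\bf E}_1+i{\bf E}_2)/(1+\bS\cdot\bt)$, the bicycle equation is
\[
\zeta_x=-\zeta/\ell+\tfrac12(q+q^*\zeta^2).
\]
Substitution shows that it has the solution
\begin{equation}\label{zeta}
\zeta=\frac{\ell\nu\,{\rm sech}(\nu\xi)\,e^{i\lambda x}}{1+i\ell\lambda-\chi};\qquad \chi=\ell\nu\tanh(\nu\xi).
\end{equation}
This is the only solution that tends to zero as $x\to-\infty$, since a nonzero difference of two such solutions would grow like $e^{-x/\ell}$.

The second equation of (\ref{bike}) preserves this boundary condition. Indeed, as $x\to-\infty$, the vector $\bS$ tends to a fixed vector and $\bS_x\to0$, locally uniformly in time, and that vector is a rest point of the limiting equation. Hence (\ref{zeta}) solves both equations (\ref{bike}). Since $|\zeta|=\tan(\theta/2)$, the curvature of the new soliton is
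\begin{equation}\label{sol}
K=\frac{2\nu\,{\rm sech}(\nu\xi)\sqrt{(1-\chi)^2+\ell^2\lambda^2}}
{2(\chi-\frac12)^2+\frac12-\ell^2(\nu^2-\lambda^2)} .
\end{equation}
As $\ell\to0$, we recover Hasimoto's loop. The denominator is positive everywhere exactly when
\[
2\ell^2(\nu^2-\lambda^2)<1 .
\]
In that case the curve is smooth for all time. Otherwise its curvature is unbounded. The length $\ell$ thus sets a threshold on the amplitude of these solitons, which has no counterpart in the Da Rios motion.

\medskip
We end with some remarks on the scope of the Theorem.

First, the local induction velocity is sometimes used with the radius of curvature as its outer cutoff, so that ${\bf v}=K\log[1/(\varepsilon K)]\,\bb$ for a core radius $\varepsilon$. This velocity is not in (\ref{list}). It therefore has only finitely many independent constraints. The same holds for every power $K^\alpha\bb$ with $\alpha\ne0,1,-\frac13$.

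Secondly, our statements concern local conservation laws, and not the initial value problem. By (\ref{M2}), the motion (A) with $a_0>0$ is dispersive. The motion (B) has the short wave instability of the classical Boussinesq equation.

Thirdly, nondegeneracy cannot simply be dropped when $f$ depends on the torsion. The velocity $\tau^{-1/2}\bb$ of \cite{schi,coic} gives $K_u=0$ in (\ref{db}). It therefore conserves every functional of the curvature alone, although by the Theorem it fails (i). We have not classified the torsion dependent velocities whose constraints of high order are all degenerate.

\begin{thebibliography}{99}
\bibitem{hasi} H. Hasimoto, J. Fluid Mech. {\bf 51} (1972) 477.
\bibitem{lang} J. Langer and R. Perline, J. Nonlinear Sci. {\bf 1} (1991) 71.
\bibitem{lamb} G. L. Lamb, J. Math. Phys. {\bf 18} (1977) 1654.
\bibitem{bala} R. Balakrishnan and S. Murugesh, {\it Kinematics of the three moving space curves associated with the nonlinear Schr\"odinger equation}, arXiv:nlin/0111048.
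\bibitem{muru} S. Murugesh and R. Balakrishnan, {\it New connections between moving curves and soliton equations}, arXiv:nlin/0104066; {\it New geometries associated with the nonlinear Schr\"odinger equation}, arXiv:nlin/0111052.
\bibitem{fadd} L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian Methods in the Theory of Solitons} (Springer, Berlin, 1987).
\bibitem{drin} V. G. Drinfeld and V. V. Sokolov, J. Soviet Math. {\bf 30} (1985) 1975.
\bibitem{wils} G. Wilson, Phys. Lett. A {\bf 89} (1982) 332.
\bibitem{msy} A. V. Mikhailov, A. B. Shabat and R. I. Yamilov, Russian Math. Surveys {\bf 42}, no.~4 (1987) 1.
\bibitem{ivey} T. A. Ivey, {\it Integrable geometric evolution equations for curves}, Contemp. Math. {\bf 285} (2001) 71.
\bibitem{schi} W. K. Schief and C. Rogers, Proc. R. Soc. Lond. A {\bf 455} (1999) 3163.
\bibitem{coic} M. P. Coiculescu, {\it Stationary solutions of the curvature preserving flow on space curves}, arXiv:2008.03369.
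\bibitem{gara} O. J. Garay and A. P\'ampano, {\it Binormal evolution of curves with prescribed velocity}, WSEAS Trans. Fluid Mech. {\bf 11} (2016) 112.
\bibitem{cim} A. Calini, T. Ivey and G. Mar\'{\i} Beffa, {\it Integrable flows for starlike curves in centroaffine space}, arXiv:1303.1259.
\bibitem{cali} A. Calini and T. Ivey, {\it Integrable geometric flows for curves in pseudoconformal $S^3$}, arXiv:1908.02722.
\bibitem{taba} S. Tabachnikov, {\it On the bicycle transformation and the filament equation: results and conjectures}, arXiv:1602.06455.
\bibitem{bor} G. Bor, M. Levi, R. Perline and S. Tabachnikov, {\it Tire tracks and integrable curve evolution}, arXiv:1705.06314.
\bibitem{adle} M. Adler, Invent. Math. {\bf 50} (1979) 219.
\bibitem{ford} A. P. Fordy and J. Gibbons, J. Math. Phys. {\bf 22} (1981) 1170.
\bibitem{lori} I. Loris, Inverse Problems {\bf 15} (1999) 1099.
\end{thebibliography}
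\end{document}
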